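\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{nosep}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Q}[Th]{Question}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
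\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\mbfg}{\boldsymbol{g}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\bx}{box}

\title{\textsc{Optimal orbit equivalence couplings\\ with the lamplighter group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the functions $\varphi$ for which a Brieussel--Zheng diagonal product of infinitely many finite expanders admits an injective $\varphi$-integrable measure subgroup coupling to a lamplighter group. We show that a single orbit equivalence realises every concave function among them. When $\varphi$ stays polynomially below linear growth, we also obtain a necessary and sufficient condition valid for every finitely generated infinite amenable group, with a lamplighter or polycyclic group as target.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

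Measure equivalence, due to Gromov \cite{Gro}, compares two groups through commuting actions on a measure space, much as quasi-isometry compares them through their word metrics. It does not distinguish between infinite amenable groups: by the theorem of Ornstein and Weiss \cite{OW}, their free ergodic probability measure preserving actions are all orbit equivalent.

Geometry reappears when one controls how much a coupling distorts distances. Bowen showed that integrable couplings preserve volume growth \cite[Appendix]{Aus}. Delabie, Koivisto, Le Ma\^itre and Tessera \cite{DKLMT} then bounded the integrability of a coupling in terms of the isoperimetric profiles of the two groups. The purpose of this article is to find the exact integrability that can be achieved, first of all when the target is a lamplighter group.

\subsection{Quantitative measure couplings}

Let $G$ and $H$ be infinite groups with finite symmetric generating sets $S_G$ and $S_H$ and left-invariant word metrics. A \textbf{measure subgroup coupling} from $G$ to $H$ consists of commuting free measure-preserving actions $*$ of $G$ and $H$ on a standard measure space $(\Omega,\mu)$, both having Borel fundamental domains, together with a choice of fundamental domain $X_H$ for $H$ of finite measure. We normalise $\mu(X_H)=1$. The \textbf{cocycle} $\alpha\colon G\times X_H\to H$ and the induced action of $G$ on $X_H$ are given by
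\[
g\cdot x=\alpha(g,x)*g*x\in X_H .
\]
The coupling is
\begin{itemize}
\item \textbf{at most $k$-to-one} if the maps $g\mapsto\alpha(g,x)$ have fibres of size at most $k$;
\item a \textbf{measure equivalence coupling} if $G$ has a fundamental domain of finite measure;
\item an \textbf{orbit equivalence coupling} if $X_H$ is also a fundamental domain for $G$.
\end{itemize}
We call it \textbf{admissible} if it is a measure equivalence coupling or is at most $k$-to-one for some $k$. An orbit equivalence coupling is at most $1$-to-one. Such a coupling yields free probability measure preserving (p.m.p.) actions of $G$ and $H$ with the same orbits, and conversely, without changing the law of the cocycle \cite[Section 2.1]{DKT}.

For a non-decreasing $\varphi\colon\bR_+\to\bR_+$, the coupling is \textbf{$\varphi$-integrable} if each $g\in G$ has a constant $c_g>0$ with $\int_{X_H}\varphi(c_g|\alpha(g,x)|)\,d\mu(x)<\infty$. It is enough to check this on generators \cite[Proposition 2.22]{DKLMT}. Adding a constant to $\varphi$ changes nothing, so we may assume $\varphi\geq1$. Throughout, integrability refers to the cocycle from $G$ to $H$ only.

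\paragraph{Monotonicity of the isoperimetric profile}
We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$, and $f\preccurlyeq g$ if $f(x)\leq Cg(Cx)$ for some $C$ and all large $x$. The associated equivalences are $\asymp$ and $\simeq$. For a finite $F\subseteq G$ let $\partial F=\{x\in F: xS_G\not\subseteq F\}$. The \textbf{isoperimetric profile} is
\[
I_G(n):=\max_{0<|F|\leq n}|F|/|\partial F| .
\]
For the lamplighter group $L_q:=(\bZ/q\bZ)\wr\bZ$, with $q\geq2$, one has $I_{L_q}\simeq\log$.

\begin{Th}[{\cite[Theorems 1.1 and 4.4]{DKLMT}}]\label{Th:Mono}
Let $\varphi$ and $t\mapsto t/\varphi(t)$ be positive and non-decreasing on $(0,\infty)$. If there is a $\varphi$-integrable admissible coupling from $G$ to $H$, then $\varphi\circ I_H\preccurlyeq I_G$.
\end{Th}

\subsection{Background on the inverse problem}

Consider the class
\[
\calC:=\big\{\rho\colon[1,\infty)\to[1,\infty)\ :\ \rho\text{ and }t\mapsto t/\rho(t)\text{ are non-decreasing}\big\}.
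\]
Its elements are continuous, and we extend them to $[0,1]$ by the constant $\rho(1)$. Brieussel and Zheng \cite{BZ} showed that each function $\rho\circ\log$ with $\rho\in\calC$ is equivalent to the profile of a \emph{diagonal product} of wreath products.

Escalier used these groups to study the inverse problem, which asks for a group admitting a coupling of prescribed optimal integrability with a given target. For the target $\bZ$ she built orbit equivalences that miss the bound of Theorem~\ref{Th:Mono} by a logarithmic factor \cite{EscZ}. For the target $L_q$ she obtained a group of profile $\rho\circ\log$ with an at most $1$-to-one measure subgroup coupling that is $\rho^{1-\varepsilon}$-integrable for all $\varepsilon>0$ \cite[Theorem 1.3]{Esc}. That construction does not give a measure equivalence, because the tiles of the two groups have different cardinalities.

On the side of obstructions, Correia \cite{Cor} proved that, under mild assumptions, the bound of Theorem~\ref{Th:Mono} is not attained. In particular $\rho$-integrability is impossible above when $\rho(t)=o(t)$. For couplings from $\bZ^n$ to $\bZ^m$, Jiao \cite{Jiao} recently located the threshold within the scale of iterated logarithms. Sharp exponents for other lamplighter-like groups are found in \cite{CD}. Since one cannot expect a largest attainable $\varphi$, the natural form of the problem is the following.

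\begin{Q}\label{Q:Main}
Which functions $\varphi$ are attained by admissible couplings from $G$ to $H$? Are they attained by orbit equivalences?
\end{Q}

\subsection{Main results}

Let $\rho\in\calC$ be unbounded. Put $x_0:=1$, and let $x_{n+1}$ be the least $x$ such that
\begin{equation}\label{eq:xn}
\rho(x)\geq2\rho(x_n)\quad\text{and}\quad \frac{x}{\rho(x)}\geq 2\,\frac{x_n}{\rho(x_n)} .
\end{equation}
The sequence stops if there is no such $x$. It is finite exactly when $\rho(t)\asymp t$. For a non-decreasing $\varphi\colon\bR_+\to[1,\infty)$ and $t\geq1$, let
\[
\varphi_*(t):=\inf_{y\geq1}\varphi(y)\max(1,t/y)=t\inf_{1\leq y\leq t}\frac{\varphi(y)}{y}.
\]
Then $\varphi_*\in\calC$ and $\varphi_*\leq\varphi$ on $[1,\infty)$, with equality if $\varphi\in\calC$.

\begin{Th}\label{Th:Main}
Let $q\geq2$ and let $\rho\in\calC$ be unbounded. There is a group $G$ with $I_G\simeq\rho\circ\log$ such that, for every non-decreasing $\varphi\colon\bR_+\to[1,\infty)$, the following are equivalent:
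\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_n\varphi_*(x_n)/\rho(x_n)<\infty$;
\item there is an at most $1$-to-one $\varphi$-integrable measure subgroup coupling from $G$ to $L_q$;
\item there is a $\varphi$-integrable admissible coupling from $G$ to $L_q$.
\end{enumerate}
If $\varphi\preccurlyeq\exp$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item there is a $\varphi$-integrable orbit equivalence coupling from $G$ to $L_q$.
\end{enumerate}
Moreover, one orbit equivalence coupling is $\varphi$-integrable simultaneously for all $\varphi\in\calC$ satisfying \textup{(i)}.
\end{Th}

Unless $\rho(t)\asymp t$, the group $G$ is the diagonal product used in \cite{Esc}. For bounded $\rho$ there is no admissible coupling at all, see Remark~\ref{Rq:Bounded}.

\begin{Ex}
Since $\rho(x_n)\geq2^n$, condition (i) always holds for $\varphi=\rho^{1-\varepsilon}$, and even for $\varphi=4\rho/(2+\ln\rho)^{1+\varepsilon}$, where $0<\varepsilon<1$. For $\varphi\in\calC$, comparing the series with an integral gives the following forms of (i).
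\[
\begin{array}{c|c|c|c}
\rho(t)& t^a,\ 0<a<1 & 1+\ln t & t/(1+\ln t)\\[2pt]\hline
\rule{0pt}{22pt}\text{(i)}&\displaystyle\int^\infty\frac{\varphi(t)}{t^{1+a}}\,dt<\infty&\displaystyle\int^\infty\frac{\varphi(t)}{t\ln^2t}\,dt<\infty&\displaystyle\int^\infty\frac{\varphi(t)}{t^2}\,dt<\infty
\end{array}
\]
In the last case $\rho(t)/(\ln\ln t)^{1+\varepsilon}$ is attained and $\rho(t)/\ln\ln t$ is not.
\end{Ex}

As a consequence, the set of attained functions can be prescribed by an arbitrary probability distribution.

\begin{Cor}\label{Cor:Law}
Let $q\geq2$ and let $\nu$ be a probability measure on $[1,\infty)$. There is a group $G$ such that, for $\varphi\in\calC$, a $\varphi$-integrable orbit equivalence coupling (equivalently, admissible coupling) from $G$ to $L_q$ exists if and only if $\int\varphi\,d\nu<\infty$.
\end{Cor}

Our second theorem applies to all amenable groups $G$, provided $\varphi$ is not close to linear. Let $V_H(r)$ be the cardinality of the ball $B_H(r)$. We say that $H$ has \textbf{controlled F\o lner sets} if there is $C_0\geq1$ such that, for all $r\geq1$, the ball $B_H(C_0r)$ contains a non-empty set $F$ with $|\partial F|\leq|F|/r$. This is clear for $\bZ^d$ and $L_q$. It also holds for polycyclic groups and solvable Baumslag--Solitar groups \cite{Tes}.

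\begin{Th}\label{Th:General}
Let $G$ and $H$ be infinite finitely generated amenable groups, and assume that $H$ has controlled F\o lner sets. There is an orbit equivalence coupling from $G$ to $H$ with the following property. If $\varphi\in\calC$ satisfies
\begin{equation}\label{eq:theta}
\varphi(\lambda t)\lesssim\lambda^\theta\varphi(t)\qquad(\lambda,t\geq1)
\end{equation}
for some $\theta<1$, then the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle\sum_{r\geq1}\frac{\varphi(r+1)-\varphi(r)}{I_G(V_H(r))}<\infty$;
\item this coupling is $\varphi$-integrable;
\item some admissible coupling from $G$ to $H$ is $\varphi$-integrable.
\end{enumerate}
\end{Th}

In particular, \emph{every} amenable group of profile $\rho\circ\log$ has an orbit equivalence coupling to $L_q$ that is $\rho^{1-\varepsilon}$-integrable for all $\varepsilon\in(0,1)$. For $G=\bZ^n$ and $H=\bZ^m$ with $n>m$, condition (i) reads $\int^\infty\varphi(t)t^{-1-m/n}\,dt<\infty$, which recovers the thresholds of \cite{Jiao}.

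At the linear end, no criterion can depend on the profile of $G$ alone. Indeed, $L_q$ has a bounded coupling with itself, whereas we prove the following.

\begin{Prop}\label{Prop:Product}
The group $L_q\times L_q$ has profile $\simeq\log$, but for no $k$ does it admit an at most $k$-to-one measure subgroup coupling to $L_q$ with integrable cocycle.
\end{Prop}

Two points are left open. We do not quantify the inverse cocycles, and we do not know whether (iv) in Theorem~\ref{Th:Main} requires the assumption $\varphi\preccurlyeq\exp$.

\paragraph{Structure of the paper and strategy of the proof}
Section~\ref{Sec:BZ} collects what we need on diagonal products. In Section~\ref{Sec:Couplings} we turn Theorem~\ref{Th:Mono} into a lower bound that holds at every scale, and give a criterion for building orbit equivalences.

Theorem~\ref{Th:Main} is proved in Section~\ref{Sec:Construction}, using two ideas. First, a change of coordinates makes the diagonal product look like a lamplighter graph in which a few edges carry very large lamps. Only the crossings of these edges will be expensive. Second, we do not match the tiles of the two groups directly. We represent both by boxes in the Lie group Sol, where volumes vary continuously, and apply the marriage theorem at each scale.

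Section~\ref{Sec:General} proves Theorem~\ref{Th:General}, by means of random partitions, and Proposition~\ref{Prop:Product}.

\section{Background on diagonal products}\label{Sec:BZ}

\subsection{Definition of diagonal products}

Elements of $\Gamma\wr\bZ$ are pairs $(f,t)$, where $f\colon\bZ\to\Gamma$ is finitely supported and $t\in\bZ$ is the \textbf{cursor}. The product is $(f,t)(f',t')=(ff'(\cdot-t),t+t')$. We generate $L_q$ by the moves $(e,\pm1)$ and the lamps at the origin.

Let $A$ and $B$ be finite groups. For $m\geq0$, let $\Gamma_m$ be a finite group generated by copies of $A$ and $B$, with a homomorphism $\theta_m\colon\Gamma_m\to A\times B$ that is the identity on $A$ and on $B$. Put $\Gamma'_m:=\ker\theta_m$. We assume $\Gamma_0=A\times B$. Let $0=k_0<k_1<\cdots$ be integers.

\begin{Def}[\cite{BZ}]
The \textbf{diagonal product} $\Delta$ is the subgroup of $\prod_m(\Gamma_m\wr\bZ)$ generated by $\tau:=(e,1)_m$, the elements $(a\delta_0,0)_m$ for $a\in A$, and the elements $(b\delta_{k_m},0)_m$ for $b\in B$.
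\end{Def}

We denote the last two kinds of generators by $a$ and $b$, so that $S_\Delta=\{\tau^{\pm1}\}\cup A\cup B$. All coordinates of an element have the same cursor. We therefore write it $(\mbfg,t)$ with $\mbfg=(g_m)_m$, and we put $g_0(x)=(a(x),b(x))$. Right multiplication by $a$ multiplies each $g_m(t)$ on the right by $a$. Right multiplication by $b$ multiplies each $g_m(t+k_m)$ on the right by $b$. The following facts go back to \cite[Section 2]{BZ}.

\begin{Lmm}\label{Lmm:Structure}
Every $(\mbfg,t)\in\Delta$ satisfies $\theta_m(g_m(x))=(a(x),b(x-k_m))$ for all $m$ and $x$. Moreover $\Delta$ contains $\bigoplus_{m\geq1}\bigoplus_{x\in\bZ}\Gamma'_m$.
\end{Lmm}

\begin{proof}
The identity is preserved under right multiplication by generators. Now fix $m\geq1$ and map $A*B$ to $\Delta$ by $a\mapsto a$ and $b\mapsto\tau^{-k_m}b\tau^{k_m}$. In coordinate $j$, the two factors act at the sites $0$ and $k_j-k_m$, so they commute if $j\neq m$. The image of $\ker(A*B\to A\times B)$ is thus trivial in these coordinates, and is $\Gamma'_m\delta_0$ in coordinate $m$. Conjugating by powers of $\tau$ gives the claim.
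\end{proof}

\subsection{From the isoperimetric profile to the group}

The next statement is obtained by taking expanders for the $\Gamma_m$. It follows from \cite[Theorem 4.6 and Appendix B]{BZ}; see also \cite[Section 2]{Esc}.

\begin{Prop}[\cite{BZ}]\label{Prop:BZ}
Let $\rho\in\calC$ be such that $\rho$ and $t/\rho(t)$ are unbounded. There are a diagonal product $\Delta$ with $|A\times B|=12$ and $I_\Delta\simeq\rho\circ\log$, and numbers $l_m\geq1$, such that for $m\geq1$
\[
k_{m+1}\geq2k_m,\qquad l_{m+1}\geq2l_m,\qquad \ln|\Gamma_m|\lesssim l_m,\qquad\rho(k_ml_m)\asymp k_m .
\]
\end{Prop}

\paragraph{Technical tools}
For a finite measure $\nu$ on $[1,\infty)$ and $R\geq1$, put
\[
M_\nu(R):=\int\min(1,t/R)\,d\nu(t).
\]
The next two lemmas, like the sequence \eqref{eq:xn}, are standard devices of interpolation theory \cite{BK}. We include their short proofs.

\begin{Lmm}\label{Lmm:Comparison}
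If $M_\nu\lesssim M_{\nu'}$ on $[1,\infty)$, then $\int\varphi\,d\nu\lesssim\int\varphi\,d\nu'$ for all $\varphi\in\calC$.
\end{Lmm}

\begin{proof}
In this proof only, extend $\varphi$ to $[0,1]$ by $\varphi(y)=\varphi(1)y$. Let $\hat\varphi$ be its least concave majorant on $\bR_+$. For $t\geq1$ and $y\geq0$ we have $\varphi(y)\leq\varphi(t)(1+y/t)$ and $\varphi(y)\leq\varphi(1)y$. Hence $\varphi\leq\hat\varphi\leq2\varphi$, and $\hat\varphi$ is linear on $[0,1]$. It follows that
\[
\hat\varphi(t)=ct+\int_{[1,\infty)}\min(t,R)\,d\eta(R),
\]
where $c\geq0$ and $\eta=-\hat\varphi''$ is a positive measure. The hypothesis compares the integrals of $\min(t,R)$ uniformly in $R$. Letting $R\to\infty$ compares those of $t$. Tonelli's theorem concludes.
\end{proof}

\begin{Lmm}\label{Lmm:Measures}
Let $\rho\in\calC$ be unbounded and let $\nu_\rho:=\sum_n\delta_{x_n}/\rho(x_n)$. Then $M_{\nu_\rho}\asymp1/\rho$. In the setting of Proposition~\ref{Prop:BZ}, the measure $\nu_\Delta:=\sum_{m\geq1}\delta_{k_ml_m}/k_m$ satisfies $M_{\nu_\Delta}\lesssim1/\rho$.
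\end{Lmm}

\begin{proof}
Summing two geometric series gives
\[
M_{\nu_\rho}(R)=\frac1R\sum_{x_n\leq R}\frac{x_n}{\rho(x_n)}+\sum_{x_n>R}\frac1{\rho(x_n)}\leq\frac4{\rho(R)} .
\]
The same argument applies to $\nu_\Delta$, since $k_m\asymp\rho(k_ml_m)$ and $l_m\asymp k_ml_m/\rho(k_ml_m)$ both grow geometrically.

For the lower bound, let $x_n$ be the last term not exceeding $R$. If $R/\rho(R)\leq2x_n/\rho(x_n)$, then $x_n$ contributes at least $1/(2\rho(R))$. Otherwise $x_{n+1}$ exists, and the second condition of \eqref{eq:xn} already holds at $R<x_{n+1}$. Minimality then gives $\rho(x_{n+1})=2\rho(x_n)\leq2\rho(R)$, so $x_{n+1}$ contributes at least $1/(2\rho(R))$.
\end{proof}

\section{Preliminaries on measure couplings}\label{Sec:Couplings}

\subsection{A lower bound at every scale}

Given a coupling from $G$ to $H$, let $\|\alpha\|(x):=\max\big(1,\max_{s\in S_G}|\alpha(s,x)|\big)$ and let $\nu_\alpha$ be the law of $\|\alpha\|$. Functions $\psi\in\calC$ satisfy $\psi(\lambda t)\leq\lambda\psi(t)$ for $\lambda\geq1$. Therefore
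\begin{equation}\label{eq:Star}
\text{if the coupling is $\varphi$-integrable, then }\int\varphi_*\,d\nu_\alpha<\infty .
\end{equation}

The next proof adapts Correia's idea of applying Theorem~\ref{Th:Mono} to a function built from the cocycle \cite{Cor}. Summing truncated estimates over scales is also how Jiao treats lattices \cite{Jiao}.

\begin{Prop}\label{Prop:Lower}
For every admissible coupling from $G$ to $H$ there is $C\geq1$ such that
\[
M_{\nu_\alpha}\big(I_H(n)\big)\geq\frac1{C\,I_G(Cn)}\qquad\text{for all }n\geq1 .
\]
\end{Prop}

\begin{proof}
Otherwise, for each $j\geq1$ there is $n_j$ such that $R_j:=I_H(n_j)$ and $\varepsilon_j:=M_{\nu_\alpha}(R_j)$ satisfy $1/\varepsilon_j>4^jI_G(4^jn_j)$. Since $\|\alpha\|\geq1$ we have $\varepsilon_jR_j\geq1$. In particular $n_j\geq R_j>4^j$. Define
\[
\psi(t):=\sum_{j\geq1}\frac{\min(1,t/R_j)}{2^j\varepsilon_j}\leq t .
\]
This function is concave and non-decreasing, and $\int\psi\,d\nu_\alpha=1$. Theorem~\ref{Th:Mono} gives $\psi\circ I_H\preccurlyeq I_G$. But $\psi(I_H(n_j))\geq2^{-j}/\varepsilon_j>2^jI_G(4^jn_j)$ for all $j$, a contradiction.
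\end{proof}

\begin{Rq}\label{Rq:Bounded}
If $H$ is amenable, the left-hand side tends to $0$ by dominated convergence, so $I_G$ is unbounded. This is why $\rho$ must be unbounded in Theorem~\ref{Th:Main}.
\end{Rq}

\subsection{Building couplings from sofic approximations}

The following criterion is a variant of those of Delabie, Koivisto and Tessera \cite{DKT}. We prove the form we need using invariant random maps, a point of view due to Monod \cite{Mon}.

Let $T_n\subseteq G$ be finite sets with $|\partial T_n|/|T_n|\to0$, and let $\calG_n$ be a finite non-empty disjoint union of copies of $T_n$. For $x\in\calG_n$ and $g\in G$, the point $xg$ is defined, in the same copy as $x$, whenever the product lies in $T_n$. Below, $x$ is uniformly distributed in $\calG_n$.

\begin{Prop}\label{Prop:Criterion}
Let $\iota_n\colon\calG_n\to H$ be injective maps. Assume that, for each $s\in S_G$,
\[
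p_s(R):=\limsup_{n}\bP\big(xs\text{ is defined and }d_H(\iota_n(x),\iota_n(xs))>R\big)
\]
tends to $0$ as $R\to\infty$. Then there is an at most $1$-to-one measure subgroup coupling from $G$ to $H$ with $\mu(|\alpha(s,\cdot)|>R)\leq p_s(R)$ for all $s$ and $R$. It is an orbit equivalence coupling if moreover, for each $h\in S_H$,
\begin{equation}\label{eq:Onto}
\lim_{R\to\infty}\liminf_n\bP\big(\iota_n(x)h=\iota_n(xg)\text{ for some $g$ with }|g|\leq R\big)=1 .
\end{equation}
\end{Prop}

\begin{proof}
The substitution $x\mapsto xs$ shows that $p_s=p_{s^{-1}}$. The group $G$ acts continuously on the Polish space $X:=\{f\in H^G:f(e)=e\}$ by
\[
(g\cdot f)(y)=f(g^{-1})^{-1}f(g^{-1}y).
\]
Define $f_{n,x}\in X$ by $f_{n,x}(g)=\iota_n(x)^{-1}\iota_n(xg)$ if $xg$ is defined, and $f_{n,x}(g)=e$ otherwise.

For fixed $g$, the point $xg$ is defined with probability $1-o(1)$, and its law is within $o(1)$ of uniform in total variation. The hypothesis and the triangle inequality thus show that each sequence $(f_{n,x}(g))_n$ is tight. Along a subsequence, the law of $f_{n,x}$ converges weakly to a probability measure $\mu_0$ on $X$. Events depending on finitely many coordinates are clopen, so their probabilities converge.

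On a fixed finite subset of $G$, with probability $1-o(1)$, the map $f_{n,x}$ is injective and $g\cdot f_{n,x}$ agrees with $f_{n,xg^{-1}}$. So $\mu_0$ is $G$-invariant and carried by injective maps.

Let $\Omega$ be the space of injections $f\colon G\to H$, with the commuting free actions $h*f=hf$ and $g*f=f(g^{-1}\,\cdot\,)$. The set $X_H:=X\cap\Omega$ is a fundamental domain for $H$. Put $\mu:=\sum_hh_*\mu_0$. For $f\in X_H$ we have $g*(hf)=hf(g^{-1})(g\cdot f)$, so both actions preserve $\mu$. Fix an enumeration of $H$. The maps $f$ such that $f(e)$ is the first element of $f(G)$ form a Borel fundamental domain for $G$. The cocycle is $\alpha(g,f)=f(g^{-1})^{-1}$. It is injective in $g$ and satisfies the stated bound.

Under \eqref{eq:Onto}, $\mu_0$-almost every $f$ has $S_H\subseteq f(G)$. By invariance $f(g)S_H\subseteq f(G)$ for all $g$, so $f$ is onto. The $G$-orbit of a bijection meets $X_H$ exactly once, hence $X_H$ is a fundamental domain for $G$.
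\end{proof}

\section{Construction of the coupling}\label{Sec:Construction}

Let $\Delta$ be a diagonal product with $|A\times B|=12$, and let $K:=128$. The construction depends on a choice of \textbf{block lengths}: a non-decreasing unbounded sequence $(j_m)_{m\geq1}$ in $\{1,K,K^2,\dots\}$ such that $j_m\leq k_m$. Let $1=J_0<J_1<\cdots$ be the elements of $\{1\}\cup\{j_m:m\geq1\}$, and put
\begin{gather*}
\lambda_n:=\ln12+\sum_{m:\,j_m\leq J_n}\ln|\Gamma'_m|,\qquad D_n:=J_n\lambda_n,\qquad Q_n:=e^{D_n},\\
r_n:=J_{n+1}/J_n,\qquad h_n:=r_nD_n .
\end{gather*}
Then $Q_n$ and $r_n$ are integers, $D_0\geq2$, and
\begin{equation}\label{eq:Scales}
KD_n\leq h_n\leq D_{n+1}.
\end{equation}
Most of this section is devoted to the following statement.

\begin{Prop}\label{Prop:Tails}
Let $q\geq2$. There are a constant $C$ and two couplings from $\Delta$ to $L_q$ satisfying the following bounds for all $s\in S_\Delta$ and $R\geq0$:
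\begin{enumerate}[label=\textup{(\alph*)}]
\item an at most $1$-to-one measure subgroup coupling with
\[\mu\big(|\alpha(s,\cdot)|>CR\big)\leq\sum_{n:\,D_n>R}\frac1{J_n};\]
\item an orbit equivalence coupling with
\[\mu\big(|\alpha(s,\cdot)|>CR\big)\leq\sum_{n:\,D_n>R}\frac1{J_n}+Ce^{-R}.\]
\end{enumerate}
\end{Prop}

Since $J_0=1$, both bounds are trivial for $R<D_0$.

\subsection{Definition of the tilings}

\subsubsection{New coordinates on the diagonal product}

A generator $a$ or $b$ modifies every $g_m$. We choose coordinates in which it modifies only $g_0$. For $m\geq1$ and $x\in\bZ$ let $p_m(x):=j_m\lfloor x/j_m\rfloor$. As $j_m\leq k_m$, we have
\begin{equation}\label{eq:Switch}
x-k_m<p_m(x)\leq x .
\end{equation}
Given $(\mbfg,t)\in\Delta$, define $\gamma_m(x)$ by
\begin{equation}\label{eq:Gamma}
g_m(x)=\begin{cases}\gamma_m(x)\,a(x)\,b(x-k_m)&\text{if }t<p_m(x),\\ \gamma_m(x)\,b(x-k_m)\,a(x)&\text{if }t\geq p_m(x).\end{cases}
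\end{equation}
By Lemma~\ref{Lmm:Structure}, $\gamma_m(x)\in\Gamma'_m$. For $p\in\bZ$, we call $g_0(p)$ the \textbf{vertex lamp} at $p$. The \textbf{edge lamp} at $p$ is the family of all $\gamma_m(x)$ with $p_m(x)=p$. It takes values in $\prod_{m:\,j_m\mid p}(\Gamma'_m)^{j_m}$, and we picture it on the edge from $p-1$ to $p$.

\begin{Lmm}\label{Lmm:Coordinates}
The map $(\mbfg,t)\mapsto(t,g_0,\gamma)$ is a bijection
\[
\Delta\longrightarrow\bZ\times\bigoplus_{\bZ}(A\times B)\times\bigoplus_{m\geq1}\bigoplus_{\bZ}\Gamma'_m .
\]
Right multiplication by an element of $A\cup B$ changes only the vertex lamp at $t$. Right multiplication by $\tau$ changes only the cursor and the edge lamp at $t+1$.
\end{Lmm}

\begin{proof}
Each $\gamma_m$ is finitely supported. Suppose that $(\mbfg,t)$ has length $R$ and that $k_m>2R$. In coordinate $m$, the letters from $A$ and from $B$ of a geodesic word act on disjoint sets of sites, so $\gamma_m$ is trivial. Hence the map is well defined. It is injective by \eqref{eq:Gamma}. Every pair $(t,g_0)$ occurs, and left multiplication by the subgroup of Lemma~\ref{Lmm:Structure} changes $\gamma$ arbitrarily while fixing $(t,g_0)$. So the map is onto.

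The generator $a$ multiplies $g_m(t)$ and $a(t)$ on the right by $a$. By \eqref{eq:Switch}, the second line of \eqref{eq:Gamma} applies at $x=t$, so $\gamma_m(t)$ is unchanged. The generator $b$ multiplies $g_m(t+k_m)$ and $b(t)$ on the right by $b$. The first line applies at $x=t+k_m$, so $\gamma_m(t+k_m)$ is unchanged. Finally $\tau$ fixes $\mbfg$, and changes the line used in \eqref{eq:Gamma} exactly when $p_m(x)=t+1$.
\end{proof}

\subsubsection{Tiles in the diagonal product}

An \textbf{$n$-block} is an interval of integers $[iJ_n,(i+1)J_n)$. The lamps \textbf{inside} it are its vertex lamps and the lamps on edges joining two of its points. These edge lamps involve only indices $m$ with $j_m<J_n$. Translation therefore identifies the configurations inside any $n$-block with one finite set $W_n$.

Let $T_n\subseteq\Delta$ consist of the elements whose cursor lies in $[0,J_n)$ and whose non-trivial lamps are all inside this block. Then $|T_n|=J_n|W_n|$, and Lemma~\ref{Lmm:Coordinates} gives $|\partial T_n|/|T_n|\leq2/J_n$. For $i<n$, the cursor $t$ of a uniform element of $T_n$ satisfies
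\begin{equation}\label{eq:Crossing}
\bP(J_{i+1}\text{ divides }t+1)=1/J_{i+1}.
\end{equation}
If $J_{i+1}$ does not divide $p$, the edge lamp at $p$ takes at most $Q_i$ values. This already gives the subgroup coupling.

\begin{proof}[Proof of Proposition~\ref{Prop:Tails}(a)]
List the lamps inside $[0,J_n)$ from left to right. Encode a lamp with $N$ possible values by $\lceil\log_qN\rceil$ digits in base $q$, and write these words consecutively on $\bZ$. Place the cursor of $L_q$ on the first digit of the vertex lamp at $t$. This defines an injection $\iota_n\colon T_n\to L_q$.

By Lemma~\ref{Lmm:Coordinates}, a generator in $A\cup B$ moves the image by $O(1)$. If $J_{i+1}\nmid t+1$, then $\tau$ moves it by $O(D_i)$. By \eqref{eq:Crossing} there is $C$ with $p_s(CR)\leq1/J_{i+1}$ whenever $D_i\leq R<D_{i+1}$. Apply Proposition~\ref{Prop:Criterion} with $\calG_n=T_n$.
\end{proof}

For the orbit equivalence we need to describe $T_{n+1}$ in terms of $T_n$. Write $r=r_n$. An element of $W_{n+1}$ is a sequence
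\[
(w_0,e_1,w_1,\dots,e_{r-1},w_{r-1}),\qquad w_p\in W_n,\quad e_p\in E_n:=\prod_{m:\,j_m\leq J_n}(\Gamma'_m)^{j_m},
\]
where $e_p$ is the edge lamp at $pJ_n$. A pair in $E_n\times W_n$ consists of $J_n$ vertex lamps and of $J_n$ elements of each $\Gamma'_m$ with $j_m\leq J_n$. Thus $|E_n||W_n|=Q_n$, and we identify $E_n\times W_n$ with $\{0,\dots,Q_n-1\}$.

Consider an element of $T_{n+1}$ with cursor $iJ_n+t'$, where $0\leq t'<J_n$. Put $\xi_p:=(e_p,w_{p-1})$ for $1\leq p\leq i$, and $\xi_p:=(e_p,w_p)$ for $i<p<r$. Sending the element to $\big((i,\xi),(t',w_i)\big)$ gives a bijection
\begin{equation}\label{eq:Split}
T_{n+1}\cong\Sigma_n\times T_n,\qquad\Sigma_n:=\{0,\dots,r_n-1\}\times\{0,\dots,Q_n-1\}^{r_n-1}.
\end{equation}
Iterating, each $x\in T_n$ has \textbf{addresses} $\sigma_j(x)\in\Sigma_j$ for $0\leq j<n$. We call $(i,\xi)$ and $(i+1,\xi')$ \textbf{adjacent} if $\xi_p=\xi'_p$ for all $p\neq i+1$.

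\begin{Lmm}\label{Lmm:Addresses}
Let $x\in T_n$ have cursor $t$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $s\in A\cup B$, then $xs$ lies in $T_n$ and has the same addresses as $x$.
\item Let $j<n$ be such that $J_j\mid t+1$ and $J_{j+1}\nmid t+1$. Then $x\tau\in T_n$, the addresses of $x$ and $x\tau$ of index greater than $j$ agree, and those of index $j$ are adjacent.
\item Let $N\leq n$. If $y\in T_n$ has the same addresses of index at least $N$ as $x$, then $d_\Delta(x,y)\leq R_N$, where $R_N$ does not depend on $n$, $x$ or $y$.
\end{enumerate}
\end{Lmm}

\begin{proof}
The addresses of index at least $N$ record exactly which $N$-block contains the cursor, together with the lamps that are not inside this block. With Lemma~\ref{Lmm:Coordinates}, this proves (1) and the first two assertions of (2). In (2) the cursor passes from some $j$-block, the $i$-th one in its $(j+1)$-block, to the next. The only lamp that may change is $e_{i+1}$. So $\xi_p$ is unchanged for $p\neq i+1$.

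In (3), the two cursors lie in the same $N$-block $P$. Multiplying $x$ by at most $5J_N$ generators, with the cursor staying in $P$, we reach an element $x'$ with the same cursor and vertex lamps as $y$. Then $x'$ and $y$ differ only in coordinates $\gamma_m(z)$ with $j_m<J_N$ and $z\in P$. Hence $x'^{-1}y$ has cursor $0$, and its components $g_m(z)$ are trivial unless $m\geq1$, $j_m<J_N$ and $|z|<J_N$. There are finitely many such elements.
\end{proof}

\subsubsection{Tilings of Sol and of the lamplighter group}

Equip $\bR^3$ with the distance $d$ of the Sol metric $dz^2+e^{2z}du^2+e^{-2z}dv^2$, and with Lebesgue measure. We work in the subset $\bS:=\{(z,u,v):u,v\geq0\}$, and $B(\zeta,R)$ denotes a closed ball of $(\bS,d)$. Integrating along a path of unit speed shows that points $(z,u,v)$ and $(z',u',v')$ at distance at most $R$ satisfy
\begin{equation}\label{eq:Ball}
|z'-z|\leq R,\qquad|u'-u|\leq e^{R-z},\qquad|v'-v|\leq e^{R+z}.
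\end{equation}

Let $Q\geq2$ be an integer, let $V>0$, and call $\omega:=V/\ln Q$ the \textbf{width}. Let $\calY(Q,V)$ be the partition of $\bS$ into the boxes
\[
\big[i\ln Q,(i+1)\ln Q\big)\times Q^{-i}[y,y+1)\times\omega Q^i[y',y'+1),\qquad(i,y,y')\in\bZ\times\bN\times\bN,
\]
where $0\in\bN$. Each box has volume $V$. If $\omega\leq Q$, its diameter is at most $3\ln Q+2$. Indeed, one can adjust $u$ along the bottom face and $v$ along the top face, each at cost at most $1$.

\paragraph{The lamplighter group}
For $\ell=(f,i)\in L_q$, with the values of $f$ read in $\{0,\dots,q-1\}$, let $\bx(\ell)$ be the box of $\calY(q,1)$ with index
\[
\Big(i,\ \sum_{p\leq i}f(p)q^{i-p},\ \sum_{p>i}f(p)q^{p-i-1}\Big).
\]
This is a bijection from $L_q$ to $\calY(q,1)$. It expresses the classical analogy between lamplighters and Sol, which also underlies the exponentially integrable couplings of \cite{DKT}. The horizontal sides of $\bx(\ell)$ are given by
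\begin{equation}\label{eq:Digits}
u\in\sum_{p\leq i}f(p)q^{-p}+[0,q^{-i}),\qquad v\ln q\in\sum_{p>i}f(p)q^{p-1}+[0,q^i).
\end{equation}
When $i$ increases by one, the first interval is replaced by a subinterval and the second by an interval containing it, so the two boxes have intersecting closures. Changing $f(i)$ gives a box at distance at most $q$. Hence there is $c_0=c_0(q)$ such that $\bx(\ell)\cup\bx(\ell')$ has diameter at most $c_0$ whenever $d_{L_q}(\ell,\ell')\leq1$.

\paragraph{The diagonal product}
Define
\[
\calY_n:=\calY(Q_n,|T_n|),\qquad\calZ_n:=\calY(Q_n^{r_n},|T_{n+1}|).
\]
The width of $\calY_n$ is $\omega_n=|W_n|/\lambda_n$, which lies in $[Q_n^{-1},Q_n]$. By \eqref{eq:Split}, the width of $\calZ_n$ is
\begin{equation}\label{eq:Width}
\omega'_n=\omega_nQ_n^{r_n-1}\in\big[e^{h_n-2D_n},e^{h_n}\big].
\end{equation}
So the boxes of $\calY_n$ have diameter at most $4D_n$, and those of $\calZ_n$ at most $4h_n$.

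Write $Q=Q_n$ and $r=r_n$, and let $Z\in\calZ_n$ have index $(I,y,y')$. For $\sigma=(i,\xi)\in\Sigma_n$, let $Z[\sigma]$ be the box of $\calY_n$ with index
\[
\Big(Ir+i,\quad yQ^i+\sum_{p\leq i}\xi_pQ^{i-p},\quad y'Q^{r-1-i}+\sum_{p>i}\xi_pQ^{p-i-1}\Big).
\]

\begin{Lmm}\label{Lmm:Subboxes}
The boxes $Z[\sigma]$, for $\sigma\in\Sigma_n$, partition $Z$. If $\sigma$ and $\sigma'$ are adjacent, then $Z[\sigma]$ and $Z[\sigma']$ have intersecting closures.
\end{Lmm}

\begin{proof}
The horizontal sides of $Z[i,\xi]$ are
\[
Q^{-Ir}\Big(y+\sum_{p\leq i}\xi_pQ^{-p}+[0,Q^{-i})\Big)\quad\text{and}\quad\omega_nQ^{Ir}\Big(y'Q^{r-1}+\sum_{p>i}\xi_pQ^{p-1}+[0,Q^i)\Big).
\]
For fixed $i$, these rectangles partition the horizontal section of $Z$. This gives the first claim. Passing to an adjacent address $(i+1,\xi')$ replaces the first side by a subinterval and the second by an interval containing it. The two boxes lie in consecutive layers, so their closures meet.
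\end{proof}

The boxes of $\calZ_n$ and $\calY_{n+1}$ may have very different shapes, but they have the same volume. This allows a classical application of the marriage theorem.

\begin{Lmm}\label{Lmm:Hall}
Consider two partitions of $\bS$ into boxes, all of the same volume, such that each box of either one meets finitely many boxes of the other. There is a bijection between them under which corresponding boxes meet.
\end{Lmm}

\begin{proof}
By comparison of volumes, any $k$ boxes of one partition meet at least $k$ boxes of the other. Hall's condition thus holds on both sides of a locally finite bipartite graph, which therefore has a perfect matching.
\end{proof}

\subsection{Quantification}

\subsubsection{Definition of the injections}

We define bijections $\Phi_n\colon\calY_n\times T_n\to L_q$ by induction. Cut each $Y\in\calY_0$ into boxes of volume $1$ indexed by $T_0$, and match these with $\calY(q,1)$ by Lemma~\ref{Lmm:Hall}. This gives a bijection $\Phi_0$ such that $\bx(\Phi_0(Y,x))$ meets $Y$. For each $n$, fix a matching between $\calY_{n+1}$ and $\calZ_n$ given by the same lemma. Using \eqref{eq:Split}, put
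\[
\Phi_{n+1}\big(Y,(\sigma,x)\big):=\Phi_n(Z[\sigma],x),\qquad\text{where $Z\in\calZ_n$ is matched with $Y$.}
\]
This is a bijection by Lemma~\ref{Lmm:Subboxes}.

For $\ell\in L_q$, let $Y_n(\ell)$ be the first component of $\Phi_n^{-1}(\ell)$, and let $Z_n(\ell)$ be the box of $\calZ_n$ containing it. Thus $Z_n(\ell)$ is matched with $Y_{n+1}(\ell)$, and if $\ell=\Phi_n(Y,x)$ then
\begin{equation}\label{eq:Ancestors}
Y_j(\ell)=Z_j(\ell)[\sigma_j(x)]\qquad(j<n).
\end{equation}

Consecutive sets in the chain $\bx(\ell),Z_0(\ell),\dots,Z_{n-1}(\ell),Y_n(\ell)$ meet. The displacements caused by the matchings therefore add up to a geometric series. By \eqref{eq:Scales}, if $\zeta$ lies in the box of $\ell$ or of a neighbour of $\ell$, then
\begin{equation}\label{eq:Drift}
d(\zeta,Y_n(\ell))\leq c_0+4(h_0+\dots+h_{n-1})\leq c_0+5D_n .
\end{equation}

We shall average over the sets
\[
P_M:=[0,M\ln q)\times[0,q^M)\times[0,q^{2M}/\ln q),\qquad M\geq1,
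\]
each of which is a union of boxes of $\calY(q,1)$. For a Borel set $E\subseteq\bS$, put
\[
\dens(E):=\limsup_{M\to\infty}\frac{\operatorname{vol}(E\cap P_M)}{\operatorname{vol}(P_M)} .
\]
This is finitely subadditive. We use two further observations.
\begin{enumerate}[label=(D\arabic*)]
\item For fixed $R$, the proportion of points $\zeta\in P_M$ with $B(\zeta,R)\not\subseteq P_M$ tends to $0$. This follows from \eqref{eq:Ball}.
\item Suppose that at each height $z$ the points of $E$ have their coordinate $u$ in a periodic set of density at most $\varepsilon$ and period $O(e^{-z})$. Then $\dens(E)\leq\varepsilon$. The same holds for $v$ with period $O(e^z)$. Indeed, these periods are uniformly negligible compared with the sides of $P_M$.
\end{enumerate}

Fix $n$. The sets $\bigcup_{x\in T_n}\bx(\Phi_n(Y,x))$, for $Y\in\calY_n$, partition $\bS$. By \eqref{eq:Drift} their diameters are at most $2c_0+14D_n$. By (D1) we can choose $M_n\geq n$ such that those contained in $P_{M_n}$ fill at least half of it. Let $\calF_n$ be the corresponding finite subset of $\calY_n$, and define
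\[
\calG_n:=\calF_n\times T_n,\qquad\iota_n:=\Phi_n|_{\calG_n}.
\]
Choose $x$ uniformly in $\calG_n$, and then $\zeta$ uniformly in $\bx(\iota_n(x))$. The point $\zeta$ is uniform on a subset of $P_{M_n}$ of at least half the volume. So for every Borel set $E$,
\begin{equation}\label{eq:Sampling}
\limsup_n\bP(\zeta\in E)\leq2\dens(E).
\end{equation}

\subsubsection{Distance}

Because of carries, nearby boxes can represent distant elements of $L_q$. The first lemma says that this is exponentially rare.

\begin{Lmm}\label{Lmm:Carries}
There is $C_1=C_1(q)$ such that, for each $R\geq1$, all $\zeta\in\bS$ outside a set of density at most $C_1e^{-R}$ have the following property: if $\zeta\in\bx(\ell)$ and $B(\zeta,R)$ meets $\bx(\ell')$, then $d_{L_q}(\ell,\ell')\leq C_1R$.
\end{Lmm}

\begin{proof}
Let $k:=\lceil2R/\ln q\rceil$. Write $\zeta=(z,u,v)$ and $\ell=(f,i)$, so that $q^i\leq e^z<q^{i+1}$. Discard $\zeta$ if $u$ is within $e^{R-z}$ of $q^{k-i}\bZ$, or if $v$ is within $e^{R+z}$ of $(q^{i+k}/\ln q)\bZ$. By (D2), the discarded set has density at most $2e^Rq^{-k}(1+q\ln q)\lesssim e^{-R}$.

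Suppose that $\zeta$ is not discarded, and that $(z',u',v')\in B(\zeta,R)$ lies in the box of $\ell'=(f',i')$. By \eqref{eq:Ball} we have $|i'-i|\leq k$ and
\[
\lfloor u'q^{i-k}\rfloor=\lfloor uq^{i-k}\rfloor,\qquad\lfloor v'q^{-i-k}\ln q\rfloor=\lfloor vq^{-i-k}\ln q\rfloor .
\]
By \eqref{eq:Digits}, these equalities say that $f'(p)=f(p)$ for $p\leq i-k$ and for $p>i+k$. Hence $d_{L_q}(\ell,\ell')\lesssim k\lesssim R$.
\end{proof}

The second lemma will give \eqref{eq:Onto}. Let $\calB_n$ be the set of $\zeta\in\bS$ such that $B(\zeta,6D_n)$ is not contained in a single box of $\calZ_n$.

\begin{Lmm}\label{Lmm:Exhaustion}
We have $\dens(\calB_N\cap\dots\cap\calB_{2N})\to0$ as $N\to\infty$.
\end{Lmm}

\begin{proof}
Let $U_n:=h_n\bZ+[-9D_n,9D_n]$. Suppose that $(z,u,v)\in\calB_n$ and $z\notin U_n$. Write $z=Ih_n+\eta$ with $I\in\bZ$ and $9D_n<\eta<h_n-9D_n$. The ball stays in one layer of $\calZ_n$. So by \eqref{eq:Ball}, either $u$ is within $e^{6D_n-z}$ of $e^{-Ih_n}\bZ$, or $v$ is within $e^{6D_n+z}$ of $\omega'_ne^{Ih_n}\bZ$. These periodic sets have densities at most $2e^{6D_n-\eta}$ and $2e^{6D_n+\eta}/\omega'_n$. By \eqref{eq:Width}, both numbers are at most $2e^{-D_n}$. Thus (D2) gives
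\[
\dens\big(\calB_n\cap\{z\notin U_n\}\big)\leq4e^{-D_n}.
\]

For $n\geq N$, let $\beta_n$ be the supremum of the proportion occupied by $U_N\cap\dots\cap U_n$ in an interval of length at least $h_n$. Let $n>N$. An interval of length $\Lambda\geq h_n$ meets at most $3\Lambda/h_n$ components of $U_n$, and each component has length $18D_n\geq h_{n-1}$. Therefore
\[
\beta_n\leq\frac{54D_n}{h_n}\,\beta_{n-1}\leq\frac12\beta_{n-1}.
\]
The density in the statement is then at most $2^{-N}+4\sum_{n\geq N}e^{-D_n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Tails}(b)]
We check the hypotheses of Proposition~\ref{Prop:Criterion}. Let $x$ and $\zeta$ be as in \eqref{eq:Sampling}, let $t$ be the cursor of $x$, and let $\ell:=\iota_n(x)$.

\medskip\noindent\textbf{Step 1: the tail.}
Let $s\in A\cup B\cup\{\tau\}$, let $D_i\leq R<D_{i+1}$, and let $n>i$. Assume that $J_{i+1}\nmid t+1$. Then $xs$ is defined, and we put $\ell':=\iota_n(xs)$.

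If $s\in A\cup B$, then Lemma~\ref{Lmm:Addresses}(1) and \eqref{eq:Ancestors} give $Y_0(\ell)=Y_0(\ell')$, and we set $j:=0$. If $s=\tau$, let $j\leq i$ be maximal with $J_j\mid t+1$. Lemma~\ref{Lmm:Addresses}(2) and \eqref{eq:Ancestors} show that $Z_j(\ell)=Z_j(\ell')$, and that $Y_j(\ell)$ and $Y_j(\ell')$ have adjacent addresses in this box.

In both cases the closures of $Y_j(\ell)$ and $Y_j(\ell')$ meet, by Lemma~\ref{Lmm:Subboxes}. By \eqref{eq:Drift}, every point of $\bx(\ell')$ is within $2c_0+18D_j\leq C_2R$ of $\zeta$, where $C_2:=c_0+18$. Lemma~\ref{Lmm:Carries} gives $d_{L_q}(\ell,\ell')\leq C_1C_2R$, unless $\zeta$ lies in a set that is independent of $n$ and has density at most $C_1e^{-R}$. From \eqref{eq:Crossing} and \eqref{eq:Sampling} we obtain
\[
p_s(C_1C_2R)\leq\frac1{J_{i+1}}+2C_1e^{-R}.
\]
Since $p_{\tau^{-1}}=p_\tau$, this holds for all $s\in S_\Delta$.

\medskip\noindent\textbf{Step 2: surjectivity.}
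Let $h$ be a generator of $L_q$ and put $\ell':=\ell h$. Take $N$ with $D_N>c_0$, and let $n>2N$. Suppose that $\zeta\notin\calB_j$ for some $j\in[N,2N]$. By \eqref{eq:Drift}, both $Y_j(\ell)$ and $Y_j(\ell')$ meet $B(\zeta,6D_j)$. Hence $Z_j(\ell)=Z_j(\ell')$, and so $Y_i(\ell)=Y_i(\ell')$ for all $i>j$.

It follows that $\ell'=\iota_n(x')$ for some $x'$ in the same copy of $T_n$ as $x$. By \eqref{eq:Ancestors}, $x$ and $x'$ have the same addresses of index greater than $2N$. Lemma~\ref{Lmm:Addresses}(3) gives $x'=xg$ with $|g|\leq R_{2N+1}$. By \eqref{eq:Sampling}, the lower limit in \eqref{eq:Onto} for $R=R_{2N+1}$ is at least $1-2\dens(\calB_N\cap\dots\cap\calB_{2N})$. Lemma~\ref{Lmm:Exhaustion} now proves \eqref{eq:Onto}.
\end{proof}

\subsubsection{Integrability}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
If $\rho(t)\asymp t$, take $G=L_q$. The sum in (i) has finitely many terms, and the identity coupling is $\varphi$-integrable for every $\varphi$. Otherwise let $G=\Delta$ be given by Proposition~\ref{Prop:BZ}. The implications (iv)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate.

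\medskip\noindent\textbf{Necessity.}
Assume (iii). For $R\geq1$ there is $n$ with $I_{L_q}(n)\geq R$ and $\ln n\lesssim R$. Since $M_{\nu_\alpha}$ is non-increasing and $I_\Delta\simeq\rho\circ\log$, Proposition~\ref{Prop:Lower} gives $M_{\nu_\alpha}(R)\gtrsim1/\rho(R)$. Lemmas~\ref{Lmm:Comparison} and~\ref{Lmm:Measures}, together with \eqref{eq:Star}, yield
\[
\sum_n\frac{\varphi_*(x_n)}{\rho(x_n)}=\int\varphi_*\,d\nu_\rho\lesssim\int\varphi_*\,d\nu_\alpha<\infty .
\]

\medskip\noindent\textbf{Choice of the block lengths.}
Assume (i). The same two lemmas give $\sum_m\varphi_*(k_ml_m)/k_m<\infty$. By definition of $\varphi_*$, we can choose $y_m\in[1,k_ml_m]$ such that
\[
\sum_m\frac{l_m\,\varphi(y_m)}{y_m}<\infty .
\]
If $\varphi\in\calC$, we take $y_m=k_ml_m$. Since $\varphi\geq1$, we have $y_m/l_m\to\infty$.

Let $j'_m$ be the largest power of $K$ not exceeding $\max(1,y_m/l_m)$. Then $j'_m\leq k_m$ and $j'_m\to\infty$. For large $m$ we have $j'_ml_m\leq y_m<Kj'_ml_m$, so $\sum_m\varphi(j'_ml_m)/j'_m<\infty$. We take $j_m:=\min_{i\geq m}j'_i$ as block lengths.

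For $n\geq1$, let $m(n)$ be the largest $m$ with $j_m=J_n$. By maximality, $J_n=j'_{m(n)}$. Since $\ln|\Gamma_m|\lesssim l_m$ and $(l_m)$ grows geometrically, $\lambda_n\lesssim l_{m(n)}$. Hence $D_n\lesssim j'_{m(n)}l_{m(n)}$. As $n\mapsto m(n)$ is injective,
\begin{equation}\label{eq:Sum}
\sum_n\frac{\varphi(cD_n)}{J_n}<\infty\qquad\text{for all sufficiently small }c>0 .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Integrating the tail bound of Proposition~\ref{Prop:Tails}(b) gives, for $s\in S_\Delta$,
\[
\int\varphi\Big(\frac cC|\alpha(s,x)|\Big)\,d\mu(x)\leq\varphi(0)+\sum_n\frac{\varphi(cD_n)}{J_n}+C\int_0^\infty\varphi(cR)e^{-R}\,dR .
\]
If $\varphi\preccurlyeq\exp$, this is finite for small $c$ by \eqref{eq:Sum}, which proves (iv). For the coupling of Proposition~\ref{Prop:Tails}(a) the last term is absent, which proves (ii) for every $\varphi$. Finally, for $\varphi\in\calC$ the block lengths do not depend on $\varphi$, so neither does the coupling.
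\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Law}]
The function $M_\nu$ is non-increasing, is at most $1$ and tends to $0$, while $RM_\nu(R)$ is non-decreasing. So $\rho:=1/M_\nu$ is an unbounded element of $\calC$. By Lemmas~\ref{Lmm:Comparison} and~\ref{Lmm:Measures}, the measures $\nu$ and $\nu_\rho$ integrate the same functions of $\calC$. Apply Theorem~\ref{Th:Main}.
\end{proof}

\section{Couplings from arbitrary amenable groups}\label{Sec:General}

We prove Theorem~\ref{Th:General} by composing an orbit equivalence from $G$ to $\bZ$ with one from $\bZ$ to $H$. In both, nested random partitions replace the F\o lner tiling sequences of \cite{DKLMT}.

\subsection{Random partitions}

Let $\Lambda$ be an infinite finitely generated group. Give its elements independent uniform labels in $[0,1]$. For a finite non-empty $F\subseteq\Lambda$, let $\pi_F(x)$ be the element of $xF^{-1}$ with the smallest label. This is the min-wise sampling rule of Broder \cite{Bro}.

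\begin{Lmm}\label{Lmm:MinHash}
The fibres of $\pi_F$ have at most $|F|$ elements, and for $x,x'\in\Lambda$
\[
\bP\big(\pi_F(x)\neq\pi_F(x')\big)\leq2\,d_\Lambda(x,x')\,|\partial F|/|F| .
\]
\end{Lmm}

\begin{proof}
The fibre of $y$ lies in $yF$. For the estimate it suffices to treat $x'=xs$ with $s$ a generator. The two values differ only if the smallest label on $xF^{-1}\cup xsF^{-1}$ lies in the symmetric difference of these sets. The latter has $|F\triangle Fs^{-1}|\leq2|\partial F|$ elements.
\end{proof}

We use a sequence of independent labellings, that is, the essentially free Bernoulli action of $\Lambda$ on $X_\Lambda:=([0,1]^{\bN})^\Lambda$. The orbit of $\omega\in X_\Lambda$ is identified with $\Lambda$ by $x\mapsto x^{-1}\omega$. This transports the word metric, and every partition of $\Lambda$ depending equivariantly on $\omega$, to the orbits. The next lemma is the standard way of generating a hyperfinite relation by one transformation.

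\begin{Lmm}\label{Lmm:Order}
Let $(\calP_n)_n$ be increasingly coarse partitions of $\Lambda$ into finite cells, depending measurably and equivariantly on $\omega$. Assume that almost surely any two points eventually share a cell. Then there is an aperiodic p.m.p.\ transformation $T$ of $X_\Lambda$ with the same orbits as $\Lambda$, such that each cell is an interval of a $T$-orbit.
\end{Lmm}

\begin{proof}
Fix a Borel linear order on $X_\Lambda$, and use it to order each cell of the first partition. Inductively, order a cell of $\calP_{n+1}$ by concatenating its $\calP_n$-cells, sorted by their minima for the Borel order. In the limit, each orbit is linearly ordered with finite intervals. A Borel set meeting each infinite orbit at most once is null, so almost no orbit has a first or a last point. Let $T$ be the successor map. It is a Borel bijection preserving the orbits, hence it preserves the measure.
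\end{proof}

From now on $G$ and $H$ are as in Theorem~\ref{Th:General}. For $n\geq0$, let $N_n$ be the least integer with $I_G(N_n)\geq2^n$.

\begin{Lmm}\label{Lmm:GtoZ}
There is an aperiodic p.m.p.\ transformation $T$ of $X_G$ with the same orbits as $G$ such that the cocycle defined by $gx=T^{c(g,x)}x$ satisfies $\bP(|c(s,\cdot)|>N_n)\leq2^{2-n}$ for all $s\in S_G$ and $n\geq0$.
\end{Lmm}

\begin{proof}
Choose $F_n$ with $|F_n|\leq N_n$ and $|\partial F_n|\leq2^{-n}|F_n|$. Put $x$ and $x'$ in the same cell of $\calP_n$ if $\pi_{F_i}(x)=\pi_{F_i}(x')$ for all $i\geq n$. By Lemma~\ref{Lmm:MinHash}, the cells have at most $N_n$ points, and two neighbours are separated with probability at most $\sum_{i\geq n}2^{1-i}=2^{2-n}$. Apply Lemma~\ref{Lmm:Order}.
\end{proof}

In $H$ we need cells that are large for their diameter. We combine Lemma~\ref{Lmm:MinHash} with nested nets, as in Christ's dyadic cubes \cite{Chr}. We write $X'$ for the Bernoulli space $([0,1]^{\bN})^H$.

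\begin{Lmm}\label{Lmm:ZtoH}
There are $C_3\geq1$ and an aperiodic p.m.p.\ transformation $T'$ of $X'$ with the same orbits as $H$ such that, for all $k\in\bZ$ and $r\geq1$,
\[
\bP\big(d_H(y,T'^ky)>C_3r\big)\leq|k|/V_H(r).
\]
\end{Lmm}

\begin{proof}
Let $\kappa:=100C_0$. For $j\geq1$, choose $F_j\subseteq B_H(\kappa^j)$ with $|\partial F_j|/|F_j|\leq C_0\kappa^{-j}$. Using only the $j$-th labelling, define $\pi_{F_j}$, and choose equivariantly a maximal set $\calN_j\subseteq H$ whose points are at mutual distances greater than $10\kappa^j$. This is possible because locally finite Borel graphs have Borel maximal independent sets \cite[Section 4]{KST}.

Let $\phi_j(x)$ be the point of $\calN_j$ nearest to $\pi_{F_j}(x)$, with ties broken by the $j$-th labels. Put $\psi_j:=\phi_j\circ\dots\circ\phi_1$ and $\psi_0:=\mathrm{id}$. Then $d_H(x,\phi_j(x))\leq11\kappa^j$, and so $d_H(x,\psi_j(x))\leq12\kappa^j$. Let $\calP_j$ be the partition into fibres of $\psi_j$. These partitions are increasingly coarse, and the cells of $\calP_j$ have diameter at most $24\kappa^j$.

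If $z\in\calN_j$ and $d_H(x,z)\leq\kappa^j$, then $\pi_{F_j}(\psi_{j-1}(x))$ is within $2\kappa^j+12\kappa^{j-1}\leq3\kappa^j$ of $z$. Hence $\psi_j(x)=z$. So each cell of $\calP_j$ has at least $V_H(\kappa^j)$ points.

If $x$ and $x'$ are neighbours, then $d_H(\psi_{j-1}(x),\psi_{j-1}(x'))\leq25\kappa^{j-1}$. Given the earlier labellings, Lemma~\ref{Lmm:MinHash} shows that $\psi_j(x)\neq\psi_j(x')$ with probability at most $50C_0/\kappa=1/2$. Thus $x$ and $x'$ almost surely end up in the same cell.

Let $T'$ be given by Lemma~\ref{Lmm:Order}. The last points of the cells of $\calP_j$ form a set of measure at most $1/V_H(\kappa^j)$. So $y$ and $T'^ky$ lie in different cells with probability at most $|k|/V_H(\kappa^j)$. Take $j$ with $\kappa^{j-1}\leq r<\kappa^j$, and $C_3:=24\kappa$.
\end{proof}

\subsection{Integrability}

A geodesic ray in $H$ provides $k$ disjoint balls of integer radius $r\geq1$ inside $B_H(3kr)$. Consequently
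\begin{equation}\label{eq:Growth}
V_H(\lambda r)\geq\tfrac\lambda6V_H(r)\qquad\text{for all real }\lambda,r\geq1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:General}]
Let $T$, $c$ and $T'$ be given by the last two lemmas, and define $c'$ by $hy=T'^{c'(h,y)}y$. On $X_G\times X'$ put
\[
g(x,y):=(gx,T'^{c(g,x)}y),\qquad h(x,y):=(T^{c'(h,y)}x,hy).
\]
These are free p.m.p.\ actions with the same orbits as $T\times T'$. They define an orbit equivalence coupling whose cocycle satisfies $|\alpha(g,(x,y))|=d_H(y,T'^{c(g,x)}y)$. The implication (ii)$\Rightarrow$(iii) is trivial.

\medskip\noindent\textbf{(i) implies (ii).}
Let $t_n$ be the least positive integer with $V_H(t_n)\geq N_n$. For an integer $r\geq1$, we have $r<t_n$ if and only if $I_G(V_H(r))<2^n$. Therefore
\begin{align*}
\sum_n2^{-n}\big(\varphi(t_n)-\varphi(1)\big)&=\sum_{r\geq1}\big(\varphi(r+1)-\varphi(r)\big)\sum_{n:\,t_n>r}2^{-n}\\
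&\leq2\sum_{r\geq1}\frac{\varphi(r+1)-\varphi(r)}{I_G(V_H(r))}<\infty .
\end{align*}

Let $s\in S_G$, and fix $x$ with $|c(s,x)|\leq N_n$. By Lemma~\ref{Lmm:ZtoH} and \eqref{eq:Growth}, the set of $y$ with $|\alpha(s,(x,y))|>C_32^it_n$ has measure at most $6\cdot2^{-i}$. Using \eqref{eq:theta}, we get
\[
\int\varphi\big(|\alpha(s,(x,y))|\big)\,dy\leq\varphi(C_3t_n)+6\sum_{i\geq0}2^{-i}\varphi(C_32^{i+1}t_n)\lesssim\varphi(t_n).
\]
By Lemma~\ref{Lmm:GtoZ}, almost every $x$ satisfies $|c(s,x)|\leq N_n$ for some $n$, and the least such index equals $n$ with probability at most $2^{3-n}$. Hence $\int\varphi(|\alpha(s,\cdot)|)\lesssim\sum_n2^{-n}\varphi(t_n)<\infty$.

\medskip\noindent\textbf{(iii) implies (i).}
Now let $\alpha$ be the cocycle of any $\varphi$-integrable admissible coupling, and write $M=M_{\nu_\alpha}$. Controlled F\o lner sets give $I_H(V_H(C_0r))\geq r$. By Proposition~\ref{Prop:Lower} and \eqref{eq:Growth}, there is $C_4\geq1$ with $M(r)\gtrsim1/I_G(V_H(C_4r))$ for $r\geq1$. We also have $M(C_4r)\geq M(r)/C_4$ and $M(r)\geq1/r$. It follows that $M(r)\gtrsim1/I_G(V_H(r))$ for all $r\geq1$.

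For an integer $t\geq1$, grouping the indices $r\geq t$ dyadically and using \eqref{eq:theta} gives
\[
\sum_{r\geq1}\big(\varphi(r+1)-\varphi(r)\big)\min(1,t/r)\leq\varphi(t)+\sum_{i\geq0}2^{-i}\varphi(2^{i+1}t)\lesssim\varphi(t).
\]
Integrating against $\nu_\alpha$ and applying \eqref{eq:Star} proves (i).
\end{proof}

\subsection{The linear case}

The last proof uses the fact that an integrable cocycle with values in $\bZ$ follows its mean up to a sublinear error, as in Austin's work on nilpotent groups \cite{Aus}.

\begin{proof}[Proof of Proposition~\ref{Prop:Product}]
Let $G=L_q\times L_q$. Products of F\o lner sets give $I_G\succcurlyeq\log$. Theorem~\ref{Th:Mono}, applied to the inclusion $L_q\leq G$, gives the reverse inequality.

Suppose that an at most $k$-to-one coupling from $G$ to $L_q$ has an integrable cocycle $\alpha$. Passing to an ergodic component, we may assume that the induced action of $G$ is ergodic. Let $\pi\colon L_q\to\bZ$ be the cursor. By the cocycle identity, $\chi(g):=\int\pi(\alpha(g,x))\,d\mu(x)$ is a homomorphism $G\to\bR$. It vanishes on torsion elements, so it is a linear form in the pair of cursors.

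Choose a probability measure of full support on $\{-1,0,1\}^2$ whose mean $(d_1,d_2)$ is non-zero and lies in the kernel of this linear form. By symmetry we may assume $d_1\neq0$. Let $\tau_1,\tau_2,\dots$ be cursor moves with this law, and let $u_1,u_2,\dots$ be uniform in the group $(\bZ/q\bZ)^2$ of lamps at the origin. Take these variables independent of each other and of $x$. Put
\[
g_i:=u_i\tau_i,\qquad\ell_i:=\alpha(g_i,g_{i-1}\cdots g_1\cdot x).
\]

The support of $g_1$ generates $G$. By the random ergodic theorem \cite{Kak}, the stationary sequence $(\ell_i)$ is ergodic. Since $|\ell_1|$ is integrable and $\pi(\ell_1)$ has mean zero, almost surely $|\ell_n|=o(n)$ and $\pi(\ell_1)+\dots+\pi(\ell_n)=o(n)$.

Fix $0<\varepsilon<|d_1|/4$. Let $B_n\subseteq L_q$ consist of the elements whose cursor and lamp support lie in $[-\varepsilon n,\varepsilon n]$. The cursor and lamp support of $\ell_n\cdots\ell_1$ are within
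\[
2\max_{i\leq n}|\pi(\ell_1)+\dots+\pi(\ell_i)|+\max_{i\leq n}|\ell_i|=o(n)
\]
of the origin. So $\alpha(g_n\cdots g_1,x)=\ell_n\cdots\ell_1$ lies in $B_n$ with probability tending to $1$.

On the other hand, with probability tending to $1$, the first coordinates of the sums $\tau_n+\dots+\tau_{i+1}$, for $1\leq i\leq n$, take at least $|d_1|n/2$ values. Given $x$ and the $\tau_i$, the lamps of the first factor of $g_n\cdots g_1$ at these sites are independent and uniform. Each value of $g_n\cdots g_1$ then has conditional probability at most $q^{-|d_1|n/2}$. Since $\alpha(\cdot,x)$ is at most $k$-to-one,
\[
\bP\big(\alpha(g_n\cdots g_1,x)\in B_n\big)\leq o(1)+k(2\varepsilon n+1)q^{2\varepsilon n+1}q^{-|d_1|n/2}\longrightarrow0 .
\]
This is a contradiction.
\end{proof}

\end{document}
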